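\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of posterior convergence]{A short proof of posterior
convergence for approximated unknowns in statistical inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a Bayesian inverse problem, an infinite-dimensional unknown has to be
approximated before anything can be computed. Lasanen showed that on a locally
convex Souslin space the posterior distributions inherit weak convergence,
setwise convergence and convergence in variation from the prior distributions,
and that the conditional mean estimates converge. The hypotheses are uniform
integrability and, for weakly converging priors, almost everywhere continuity
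of the likelihood. In this work, these results are proved at full strength from
the definitions. The weak convergence of the posteriors and the weak and norm
convergence of their means all follow from one pointwise estimate for an
explicit weighted average. The proof needs no portmanteau or mapping theorem,
no Skorokhod representation and no regularity theory of measures.
\end{abstract}

\keywords{Statistical inverse problems, posterior distributions, convergence of
measures, conditional means, Souslin spaces}
\subjclass[2020]{Primary: 60B10, 65J22; Secondary: 60B11, 62C10}

\maketitle

\section{Introduction}

A statistical inverse problem asks what can be inferred about an unknown $X$
from a sample $y$ of a noisy observation $Y=L(X)+\varepsilon$. The Bayesian
answer is the posterior distribution. For dominated noise models it is obtained
by weighting the prior distribution $\mu_X$ with a likelihood $\rho(\cdot,y)$
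and normalizing. When $X$ is a function or a Schwartz distribution, one computes
with approximations $X_n$ instead, and needs to know that the resulting
posteriors have the right limit.

Lasanen \cite{lasanen} proved this for unknowns in a locally convex Souslin
space $F$. The space need not be metrizable, and the likelihood may be both
unbounded and discontinuous. Her main result has three parts, which we cite with
the numbering of the arXiv version.
\begin{enumerate}
\item[(i)] Weak convergence of the posterior distributions (Theorem 4.4).
\item[(ii)] Convergence of the conditional mean estimates, weakly and, in a
separable Banach space, in norm (Theorems 4.5 and 4.6).
\item[(iii)] Setwise convergence and convergence in variation of the posterior
distributions (Theorem 4.7).
\end{enumerate}
We give a short proof of all three parts. It relies only on basic integration
theory, and no result of \cite{lasanen} is used.

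\subsection{Case (i): Weak convergence}

The task is to pass to the limit in $\int f\,d\mu_{X_n}$ when $f$ is only
uniformly integrable and $\mu_X$-almost everywhere continuous. In
\cite{lasanen}, the function is truncated, the portmanteau theorem for Radon
measures on completely regular spaces is applied to closures of preimages of
closed sets, and the converse half of that theorem is applied to the image
measures on the line.

We write down a continuous substitute for $f$ instead. It is the weighted average
\begin{equation}\label{average}
g_k(x)=\frac{\sum_{i=1}^k\varphi_i(x)f(z_i)}{k^{-1}+\sum_{i=1}^k\varphi_i(x)},
\end{equation}
where the $z_i$ are continuity points of $f$ and $\varphi_i$ is a narrow tent
function centered at $z_i$. The term $k^{-1}$ leaves part of the total weight
unassigned. This unassigned weight controls the error $f-g_k$, and it tends to
zero $\mu_X$-almost everywhere. It is also a bounded continuous function of $x$.
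Hence the definition of weak convergence applies both to the substitute and to
the function that controls its error.

\subsection{Case (ii): Conditional mean estimates}

The norm convergence of the means has a separate proof in \cite{lasanen}. The
unknowns are realized on a new probability space by the Skorokhod representation
theorem, and a Vitali type argument is carried out there. Here no second proof
is needed. Formula \eqref{average} makes sense for vector-valued $f$, and we
simply take $f(x)=\rho(x,y)x$.

\subsection{Case (iii): Setwise convergence and convergence in variation}

The proof in \cite{lasanen} uses a measure dominating all the priors, their
Radon-Nikodym densities and Egorov's theorem. We integrate over the level sets
of the likelihood. This is a standard device, and we claim no novelty for it. It
settles both modes of convergence in a few lines and gives an error bound.

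\medskip
{\it Notations:} The distribution of a random variable $W$ is $\mu_W$. We write
$m(f)=\int f\,dm$ and $t^+=\max(t,0)$, and do not distinguish between a Borel
measure and its completion. Integrals of functions with values in a separable
Banach space are Bochner integrals. The topological dual of $F$ is $F'$.

\subsection{A review of earlier work}

The results of \cite{lasanen} extend those of Lassas, Saksman and Siltanen
\cite{lss} and Helin \cite{helin}, who treated Gaussian noise. For a bounded
continuous likelihood, Case (i) is immediate from the definition; see Christen
et al.\ \cite{christen}, who also bound the error in variation. Quantitative
stability with respect to the prior has been studied, under further conditions
on the likelihood, by Sprungk \cite{sprungk} and Garbuno-Inigo et al.\
\cite{garbuno}. The recent elementary account of Gimperlein and Oberguggenberger
\cite{go} keeps a Gaussian prior fixed and perturbs the forward map and the data.

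Limits of integrals with respect to varying measures form a classical subject;
see Billingsley \cite{bill}, Bogachev \cite[Chapter 8]{bog} and Serfozo
\cite{serfozo}. Later contributions include Feinberg, Kasyanov and Liang
\cite{fkl}, who treat weak convergence on metric spaces, and Di Piazza et al.\
\cite{dipiazza}, who give a short truncation argument for setwise convergence.

Two classical arguments are closest to ours. Pollard \cite[Chapter IV]{pollard}
proves the mapping theorem by placing bump functions at continuity points and
keeping countably many of them, and we borrow this first step. His argument
approximates a bounded real function from one side at a time. Unbounded
functions then need a truncation step, and vector-valued functions need another
method. Such a method is provided on separable metric spaces by the uniformity
theorems of Ranga Rao \cite{rao} and Billingsley and Tops{\o}e \cite{bt}. They
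use partitions into sets whose boundaries are null sets, and so rest on the
portmanteau theorem. The average \eqref{average} does the work of both arguments
at once, without one-sided bounds or null boundaries. Apart from the term
$k^{-1}$, it has the form of the Schauder projection of fixed point theory
\cite{ls}. Thus the ingredients are old, and our contribution is the short proof
obtained by combining them.

\section{Posterior distributions on Souslin spaces}

A Hausdorff space $F$ is called Souslin if there is a continuous surjection
$\pi:M\to F$ from a complete separable metric space $M$. We need only the
following well-known consequence.

\begin{lemma}\label{cover}
Every family of open sets in a Souslin space has a countable subfamily with the
same union.
\end{lemma}

\begin{proof}
Fix a countable base of $M$. For each basic set $B$ such that $\pi(B)$ lies in a
member of the family, select one such member. If $\pi(s)$ belongs to a member
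$V$, then $s\in B\subset\pi^{-1}(V)$ for some basic set $B$, and $\pi(s)$
belongs to the member selected for $B$.
\end{proof}

The setting is that of \cite[Section 4]{lasanen}.

\begin{definition}
{\it Assumption A} consists of the following requirements.
\begin{enumerate}
\item $F$ and $G$ are locally convex Souslin spaces with Borel $\sigma$-algebras
$\mathcal F$ and $\mathcal G$, and $L:F\to G$ is continuous.
\item $X,X_1,X_2,\dots$ are $F$-valued random variables on a complete
probability space, each independent of the $G$-valued noise $\varepsilon$.
\item Every $\mu_{\varepsilon+L(x)}$, $x\in F$, has a density
$\rho(x,\cdot):G\to[0,\infty)$ with respect to one $\sigma$-finite measure
$\nu$. The function $\rho$ is measurable for $\mu_X\times\nu$ and for every
$\mu_{X_n}\times\nu$.
\end{enumerate}
\end{definition}

We abbreviate the priors to $m_n=\mu_{X_n}$ and $m=m_\infty=\mu_X$. Let $M_0$ be
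the set of those $y\in G$ for which the integrals $Z_n=m_n(\rho(\cdot,y))$,
$1\le n\le\infty$, exist and are positive and finite. For $y\in M_0$ we put
$r=\rho(\cdot,y)$ and define the posterior distributions by
\begin{equation}\label{bayes}
\mu_n(U)=\mu_n(U,y)=\frac{m_n(1_Ur)}{Z_n},\qquad U\in\mathcal F,\quad
1\le n\le\infty.
\end{equation}
We write $\mu=\mu_\infty$ and $Z=Z_\infty$.

\begin{remark}
Equation \eqref{bayes} is the generalized Bayes formula \cite{ks}. The
convergence theorems are statements about these quotients, but we recall why the
quotients are conditional distributions. By Lemma \ref{cover}, open sets in the
Souslin space $F\times G$ are countable unions of open rectangles. So
$(x,e)\mapsto L(x)+e$ is $\mathcal F\otimes\mathcal G$-measurable. Independence
and Fubini's theorem give
$$
P(X\in U,\ Y\in V)=\int_U\mu_{\varepsilon+L(x)}(V)\,dm(x)
=\int_V m(1_U\rho(\cdot,y))\,d\nu(y).
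$$
The case $U=F$ shows that the denominator $Z=Z(y)$ is the $\nu$-density of
$\mu_Y$. Hence the last integral equals $\int_V\mu(U,y)\,d\mu_Y(y)$, where the
quotient is formed whenever $0<Z(y)<\infty$. The same applies to each $X_n$.
\end{remark}

\section{Convergence of the approximations}

In the next definition and lemma, $m_n$ and $m=m_\infty$ may be any Borel
probability measures on $F$, and $E$ is a separable Banach space.

\begin{definition}
$(i)$ We say that $m_n\to m$ {\it weakly} if $m_n(u)\to m(u)$ for each bounded
continuous $u:F\to\mathbf R$, {\it setwise} if $m_n(U)\to m(U)$ for each
$U\in\mathcal F$, and {\it in variation} if
$d(m_n,m):=\sup_{U\in\mathcal F}|m_n(U)-m(U)|\to0$.

$(ii)$ A function $f:F\to E$ is {\it uniformly integrable} if it is
$m_n$-measurable for $1\le n\le\infty$ and
$$
\tau_f(C):=\sup_{1\le n\le\infty}\int_{\|f\|>C}\|f\|\,dm_n\longrightarrow0
\qquad\text{as }C\to\infty.
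$$
\end{definition}

Including $n=\infty$ in the supremum just adds the requirement that $f$ be
$m$-integrable. The following lemma contains all the work for Cases (i) and (ii).

\begin{lemma}\label{key}
Let $F$ be a locally convex Souslin space and let $m_n\to m$ weakly. If
$f:F\to E$ is uniformly integrable and continuous at $m$-almost every point,
then $\|m_n(f)-m(f)\|\to0$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and choose $C$ with $\tau_f(C)\le\delta$. For each continuity
point $z$ of $f$ there is a continuous seminorm $p_z$ such that
$\|f(x)-f(z)\|\le\delta$ on the open set $\{x:p_z(x-z)<1\}$. By Lemma
\ref{cover}, a sequence of these sets, with centers $z_1,z_2,\dots$, covers all
the continuity points. Put $\varphi_i(x)=(1-p_{z_i}(x-z_i))^+$ and
$$
h_k=\frac1{1+k\sum_{i=1}^k\varphi_i},\qquad
g_k=\sum_{i=1}^k kh_k\varphi_i\,f(z_i).
$$
The weights $h_k,\ kh_k\varphi_1,\dots,kh_k\varphi_k$ are continuous and
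non-negative, and their sum is $1$. Since $\|f-f(z_i)\|\le\delta$ wherever
$\varphi_i>0$, we have everywhere on $F$
$$
\|f-g_k\|=\Big\|h_kf+\sum_{i=1}^k kh_k\varphi_i\,(f-f(z_i))\Big\|
\le h_k\|f\|+\delta .
$$
Moreover, $h_k\|f\|\le Ch_k+\|f\|1_{\{\|f\|>C\}}$. Integration with respect to
$m_n$ and $m$ gives
$$
\|m_n(f)-m(f)\|\le\|m_n(g_k)-m(g_k)\|+Cm_n(h_k)+Cm(h_k)+4\delta .
$$
For fixed $k$, the definition of weak convergence applies to each of the $k+1$
weights. Thus $m_n(g_k)\to m(g_k)$ in norm and $m_n(h_k)\to m(h_k)$, so that
$$
\limsup_{n\to\infty}\|m_n(f)-m(f)\|\le2Cm(h_k)+4\delta .
$$
At each continuity point of $f$ some $\varphi_i$ is positive, so $h_k\to0$
there. Hence $m(h_k)\to0$ by dominated convergence. Let $k\to\infty$ and then
$\delta\to0$.
\end{proof}

We now obtain Theorems 4.4, 4.5 and 4.6 of \cite{lasanen}, in this order.

\begin{theorem}\label{weak}
Under Assumption A, let $y\in M_0$ and suppose that $r=\rho(\cdot,y)$ is
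uniformly integrable and continuous at $\mu_X$-almost every point. If
$\mu_{X_n}\to\mu_X$ weakly, then the following hold.
\begin{enumerate}
\item[(a)] The posterior distributions $\mu_n$ converge weakly to $\mu$.
\item[(b)] If $\alpha\in F'$ and $\langle\cdot,\alpha\rangle r$ is uniformly
integrable, then
$\mu_n(\langle\cdot,\alpha\rangle)\to\mu(\langle\cdot,\alpha\rangle)$.
\item[(c)] If $F$ is a separable Banach space and $\|\cdot\|\,r$ is uniformly
integrable, then $\int x\,d\mu_n(x)\to\int x\,d\mu(x)$ in the norm of $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $u:F\to E$ is continuous and $ru$ is uniformly integrable, Lemma \ref{key}
applies to $ru$ and to $r$. As $m(r)>0$, it gives
$$
\mu_n(u)=\frac{m_n(ru)}{m_n(r)}\longrightarrow\frac{m(ru)}{m(r)}=\mu(u).
$$
For (a), take any continuous $u:F\to[-1,1]$ and note that $\tau_{ru}\le\tau_r$.
For (b), take $u=\langle\cdot,\alpha\rangle$. For (c), take $E=F$ and $u(x)=x$.
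\end{proof}

The two stronger modes of convergence require no continuity.

\begin{theorem}\label{strong}
Under Assumption A, let $y\in M_0$ and suppose that $r=\rho(\cdot,y)$ is
uniformly integrable. If $\mu_{X_n}\to\mu_X$ setwise or in variation, then
$\mu_n\to\mu$ in the same sense. Moreover, for all $n$ and $C>0$,
\begin{equation}\label{rate}
d(\mu_n,\mu)\le\frac{C\,d(m_n,m)+\tau_r(C)}{Z}.
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $r$ is Borel. Indeed, for $1\le n\le\infty$ choose a Borel
function $0\le r_n\le r$ equal to $r$ $m_n$-a.e., and replace $r$ with
$\sup_nr_n$. Put $\Delta_n(U)=m_n(1_Ur)-m(1_Ur)$. Since
$r=\int_0^C1_{\{r>t\}}\,dt+(r-C)^+$ and
$0\le m_n(1_U(r-C)^+)\le\tau_r(C)$ for $1\le n\le\infty$, we have
\begin{equation}\label{level}
|\Delta_n(U)|\le\int_0^C\big|(m_n-m)(U\cap\{r>t\})\big|\,dt+\tau_r(C).
\end{equation}
With $a=\mu_n(U)\in[0,1]$, formula \eqref{bayes} gives
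\begin{equation}\label{quot}
Z\,(\mu_n(U)-\mu(U))=(1-a)\Delta_n(U)-a\Delta_n(F\setminus U).
\end{equation}
Under setwise convergence the integral in \eqref{level} tends to zero by
dominated convergence. As $C$ is arbitrary, $\Delta_n(U)\to0$ for every $U$, and
\eqref{quot} gives $\mu_n(U)\to\mu(U)$. Finally, \eqref{level} and \eqref{quot}
imply \eqref{rate}. Convergence in variation follows by letting $n\to\infty$ and
then $C\to\infty$.
\end{proof}

\begin{remark}
Theorem \ref{strong} contains Theorem 4.7 of \cite{lasanen}. The hypothesis used
in the proof there is that the measures $U\mapsto m_n(1_Ur)$, $n\in\mathbf N$,
are uniformly bounded and satisfy $\sup_nm_n(1_{U_i}r)\to0$ whenever Borel sets
$U_i$ decrease to $\emptyset$. Taking $r$ Borel as above and $U_i=\{r>i\}$, and
recalling that $m(r)<\infty$, we get uniform integrability.

The printed statement has $\mu_n$ in place of $m_n$ in this hypothesis, and that
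reading is covered too. If $\mu_n(r)\le K$ for all $n\in\mathbf N$, then
$Z_n^2\le m_n(r^2)\le KZ_n$. Hence $m_n(r^2)\le K^2$ and
$m_n(r1_{\{r>C\}})\le K^2/C$.
\end{remark}

\section{Examples of noise and prior approximations}

Two models from Sections 5.3 and 6.5 of \cite{lasanen} illustrate the hypotheses.
They play no part in the proofs.

\subsection{Restricted Gaussian noise}

Let $\nu$ be a centered Gaussian measure with covariance operator $Q$ on a
separable Hilbert space $G$, and let $L=QA$ for a continuous $A:F\to G$. Let the
noise have the distribution $\nu(\cdot\,|V)$, where $V$ is open and $\nu(V)>0$.
The Cameron-Martin formula says that the translate of $\nu$ by $Qb$ has the
$\nu$-density $\exp((y,b)-\frac12(Qb,b))$. Therefore
$$
r(x)=\frac{1_V(y-L(x))}{\nu(V)}\exp\Big((y,A(x))-\tfrac12(QA(x),A(x))\Big),
$$
which can be both unbounded and discontinuous. Let $y\in M_0$, and suppose that
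$P(y-L(X)\in\partial V)=0$ and
$\sup_{n\le\infty}m_n(e^{2\|y\|\|A(\cdot)\|})<\infty$. Then $r$ is continuous
$m$-a.e. Also $B:=\sup_{n\le\infty}m_n(r^2)$ is finite, so $\tau_r(C)\le B/C$.
Thus Theorem \ref{weak} applies whenever the priors converge weakly.

\subsection{Approximated hyperparameters}

Let $X=\beta W$ and $X_n=\beta_nW$, where the real random variables $\beta$ and
$\beta_n$ are independent of $W$ and have Lebesgue densities $\lambda$ and
$\lambda_n$. Then $m_n(U)=\int P(tW\in U)\lambda_n(t)\,dt$, so
$d(m_n,m)\le\frac12\|\lambda_n-\lambda\|_{L^1}$. For any likelihood with
$B<\infty$, optimizing $C$ in \eqref{rate} yields
$$
d(\mu_n,\mu)\le Z^{-1}\big(2B\,\|\lambda_n-\lambda\|_{L^1}\big)^{1/2}.
$$

\section{Conclusions}

The posterior convergence theorems of \cite{lasanen} follow from two elementary
estimates. For weakly converging priors, the bound
$\|f-g_k\|\le h_k\|f\|+\delta$ handles discontinuities, unboundedness and vector
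values together (Lemma \ref{key}). For the stronger modes of convergence, the
level set bound \eqref{level} suffices. Local convexity serves only to supply
tent functions, and the Souslin property only to select countably many of them.

\end{document}
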